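\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\numberwithin{Theorem}{section}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\T{{\mathbb T}}
\def\eps{\epsilon}
\def\p{\partial}
\def\divv{\operatorname{div}}
\def\modd{\operatorname{mod}}
\def\dist{\operatorname{dist}}
\def\id{\operatorname{id}}

\begin{document}

\title[A Converse to the Holonomy Formula]
{A Converse to the Holonomy Formula for the Modular Class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ginzburg and Golubev computed the determinant of the linear holonomy of a Poisson manifold from its modular class. We prove a converse, with no assumptions on the singularities. The uniform norm of the modular class equals the exponential growth rate of this determinant along cotangent paths. In dimension at most three, and under a weak hyperbolicity condition in any dimension, closed loops suffice. The holonomy then preserves volume if and only if the modular vector field is a locally uniform limit of Hamiltonian vector fields, and if and only if the modular flow is a $C^0$-limit of Hamiltonian isotopies. This fails on every manifold of dimension at least four, and the uniform norm cannot be replaced by any H\"older norm.

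We also show that, modulo uniform limits, the modular class is invariant under Morita equivalence of the symplectic foliations alone.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A Poisson manifold $P$ is unimodular if it has a density preserved by all Hamiltonian flows. The failure of this property is measured by the modular class $\modd(P)$, \cite{Ko,We2}. Ginzburg and Golubev, \cite{GG}, identified the periods of this class: its integral over a cotangent loop $\alpha$ is $\log|\det h(\alpha)|$, where $h$ is the linear holonomy. Hence the holonomy of a unimodular manifold preserves volume. They also observed that the Reeb foliation has trivial linear holonomy and is not unimodular. Their formula has since been related to secondary characteristic classes and extended to Lie algebroids and Poisson submanifolds, \cite{Fe1,Fe2,CF}. These results compute the holonomy from the class. Our aim is to find out what the holonomy says about the class.

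The answer involves the uniform norm $\|\modd(P)\|$, which for a compact manifold is the infimum of the sup-norms of all modular vector fields. In Section \ref{sec:growth} we show that on any Poisson manifold this norm is the growth rate of $\log|\det h|$ along cotangent paths. Our main result (Theorem \ref{thm:main}) replaces paths by loops:
$$
\|\modd(P)\|=\sup_{\text{loops }\alpha}
\frac{\log|\det h(\alpha)|}{\operatorname{length}(\alpha)} .
$$
The formula of \cite{GG} gives the inequality $\geq$. We prove equality unless some non-embedded leaf carries a path along which the holonomy has both a zero and a positive Lyapunov exponent. In particular, equality holds for all Poisson structures in dimension at most three, for all holomorphic Poisson threefolds, and whenever the leaves are embedded. In these cases the holonomy preserves volume exactly when the modular flow is a $C^0$-limit of Hamiltonian isotopies (Theorem \ref{thm:equiv}).

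The examples of Section \ref{subsec:sharp} show that both the dimension and the norm are sharp. The converse fails for some Poisson structure on each manifold of dimension at least four. With a H\"older norm in place of the uniform one, it fails for a real analytic structure on $\T^3$.

In Section \ref{sec:morita} we turn to Morita equivalence. The invariance of the modular class was proved in \cite{GG} for locally unimodular manifolds and in \cite{Gi,Cr} in general; see also \cite{KLW,Fr}. These theorems use an equivalence of the cotangent Lie algebroids. For regular structures the class depends only on the foliation, \cite{We2,AB}. We prove that, modulo uniform limits, an equivalence of the singular foliations in the sense of \cite{GZ} is always enough. Modulo $C^\infty$-limits it is not.

Several of our tools come from elsewhere. Lemma \ref{lemma:dual} is a form of the duality for long-run averages in optimal control, \cite{GR,FGL}, of which we give a direct proof. The closest precedent for Theorem \ref{thm:main} is a theorem of Hurder and Langevin, \cite{HL}: a regular foliation of codimension one without hyperbolic holonomy has no points of exponential transverse expansion. For nilpotent groups acting in dimension one, Navas, \cite{Na}, studies uniform approximation of the derivative cocycle by coboundaries. The proof of Theorem \ref{thm:main}, given in Section \ref{sec:proof}, is modeled on Katok's closing lemma, \cite{Ka}; see \cite{Hu} for Pesin theory on regular foliations. The additional difficulty here is that a path may come arbitrarily close to leaves of smaller dimension, and may itself lie in a singular leaf.

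\section{Growth of the Holonomy and the Modular Class}
\label{sec:growth}

\subsection{Cotangent paths}
Let $(P,\pi)$ be a Poisson manifold of positive dimension, not necessarily compact or orientable. We set $\pi^{\#}\alpha=\pi(\alpha,\cdot)$ and $X_f=\pi^{\#}df$. All densities are smooth and positive. The modular vector field of a density $\mu$ is defined by $v_\mu f=\divv_\mu X_f$. It is Poisson, and
\begin{equation}
\label{eq:change}
v_{e^u\mu}=v_\mu-X_u .
\end{equation}
Thus the modular vector fields form one Poisson cohomology class, $\modd(P)$.

Fix a Riemannian metric on $P$. A \emph{cotangent path} is a bounded measurable map $\alpha\colon[0,T]\to T^*P$ whose projection $\gamma$ is Lipschitz and satisfies $\gamma'=\pi^{\#}\alpha$ almost everywhere. The curve $\gamma$ lies in one symplectic leaf $F$. We call $\alpha$ a \emph{loop} if $\gamma(0)=\gamma(T)$. Put
$$
\ell(\alpha)=\int_0^T|\alpha|\,dt,\qquad
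\int_\alpha v=\int_0^T\alpha(v)\,dt .
$$
With this sign convention, $\int_\alpha X_u=u(\gamma(0))-u(\gamma(T))$.

Let $N_x=T_xP/T_xF$, and choose a time-dependent Hamiltonian $f_t$ with $df_t=\alpha(t)$ at $\gamma(t)$. Its linearized flow induces the \emph{linear holonomy} $h(\alpha)\colon N_{\gamma(0)}\to N_{\gamma(T)}$, which does not depend on $f_t$. Dividing $\mu$ by the Liouville density of the leaf gives a density on each $N_x$. Let $J_\mu(\alpha)$ be $\log|\det h(\alpha)|$ computed with these densities. The formula of Ginzburg and Golubev, \cite[Theorem 3.5 and Proposition 3.7]{GG}, is
\begin{equation}
\label{eq:GG}
J_\mu(\alpha)=\int_\alpha v_\mu .
\end{equation}
It follows from Liouville's formula for the Jacobian of a flow, so measurable dependence on time is allowed. For a loop, $J_\mu(\alpha)$ does not depend on $\mu$.

By Nash's theorem, we may regard $P$ as a submanifold of $\R^n$ with the induced metric. For $a\in\R^n$, let $X_a$ be the Hamiltonian vector field of $\langle a,\cdot\rangle|_P$. Cotangent paths then arise from the solutions of
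\begin{equation}
\label{eq:control}
\gamma'=X_{a(t)}(\gamma),
\end{equation}
with $\alpha(t)$ the restriction of $\langle a(t),\cdot\rangle$ to $T_{\gamma(t)}P$. We have $|\alpha|\leq|a|$, and every cotangent path comes from a control $a$ with $|a|=|\alpha|$.

\begin{Remark}
\label{rmk:smooth}
Every cotangent loop can be replaced by a smooth one with nearly the same length and nearly the same integral of $v_\mu$. Indeed, approximate its control in $L^1$ by smooth controls vanishing near the end-points. Solve \eqref{eq:control} on the leaf, and close the resulting small gap by a short path in the leaf. Our results on loops therefore hold equally for the smooth loops of \cite{GG}.
\end{Remark}

\subsection{The norm of the modular class}

\begin{Definition}
For a non-empty compact set $K\subset P$, let
$$
\|\modd(P)\|_K=\inf_\mu\max_K|v_\mu|,\qquad
\|\modd(P)\|=\sup_K\|\modd(P)\|_K\in[0,\infty].
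$$
We say that $P$ is \emph{almost unimodular} if $\|\modd(P)\|=0$.
\end{Definition}

By \eqref{eq:change}, $P$ is almost unimodular if and only if $v_\mu$ is a locally uniform limit of Hamiltonian vector fields. This condition does not involve the metric.

\begin{Theorem}
\label{thm:paths}
Let $P$ be any Poisson manifold, $\mu$ a density, $w$ a smooth vector field, and $K\subset P$ a non-empty compact set. Then
$$
\inf_\nu\max_K|v_\nu-w|
=\lim_{T\to\infty}\frac1T\,\sup_\alpha\Big(J_\mu(\alpha)-\int_\alpha w\Big),
$$
where $\nu$ runs over all densities and $\alpha$ over the cotangent paths above $K$ with $\ell(\alpha)\leq T$.
\end{Theorem}

Thus the identity \eqref{eq:GG}, read up to an error sublinear in the length, characterizes the locally uniform limits of modular vector fields. Taking $w=0$, we obtain

\begin{Corollary}
\label{cor:subexp}
A Poisson manifold is almost unimodular if and only if $|\det h(\alpha)|$ grows subexponentially in $\ell(\alpha)$ above each compact set.
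\end{Corollary}

We will need the main step of the proof in a more general setting. Let $Y_1,\dots,Y_k$ be vector fields on a manifold $M$, and write $Yu=(Y_1u,\dots,Y_ku)$. A \emph{trajectory} is a pair $(\gamma,a)$, where $a$ is a measurable map to the unit ball of $\R^k$ and $\gamma'=\sum a_iY_i(\gamma)$.

\begin{Lemma}
\label{lemma:dual}
Let $c\colon M\to\R^k$ be smooth and let $K\subset M$ be compact and non-empty. For each $T>0$ there is a trajectory with $\gamma([0,T])\subset K$ and
$$
\int_0^T\langle a,c(\gamma)\rangle\,dt\ \geq\ T\inf_{u\in C^\infty(M)}\max_K|c+Yu| .
$$
\end{Lemma}

\begin{proof}
Embed $M$ in a Euclidean space. Extend $Y_i$ and $c$, from a neighborhood of $K$ in $M$, smoothly and with compact support to the whole space. A sequence of trajectories on $[0,T]$ with bounded initial points has a subsequence along which $\gamma$ converges uniformly and $a$ converges weakly. The equation and the integral are linear in $a$, so the limit is a trajectory and the integrals converge. In particular, the integral attains a maximum $m$ on the trajectories in $K$. Fix $\kappa>m/T$. It suffices to show that the infimum in the lemma is at most $\kappa$.

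For the trajectory with initial point $x$ and control $a$, set
$$
I_R(x,a,t)=\int_0^t\big(\langle a,c(\gamma)\rangle-\kappa-R\dist(\gamma,K)\big)\,ds .
$$
There is $R>0$ such that $I_R(x,a,T)\leq0$ for all $x$ and $a$. Otherwise we would have trajectories with $\int_0^T\langle a_j,c(\gamma_j)\rangle>\kappa T$ and $\int_0^T\dist(\gamma_j,K)\to0$. A limit of these would lie in $K$ and have integral greater than $m$.

For this $R$, put
$$
V(x)=\sup_{a,\ t\geq0}I_R(x,a,t).
$$
Deleting a final time interval of length $T$ does not decrease $I_R$. Hence the supremum may be taken over $t\leq T$, and $V$ is finite and Lipschitz by Gronwall's inequality. Concatenation of controls gives $V(x)\geq I_R(x,a,t)+V(\gamma(t))$. Take $a$ constant and let $t\to0$. At each point $y$ where $V$ is differentiable, we get
$$
|c(y)+YV(y)|\leq\kappa+R\dist(y,K).
$$
Since $dV$ is bounded, it follows that $|c(x)+dV_y(Y(x))|\leq\kappa+C\eps$ for $x\in K$ and almost all $y$ with $|y-x|\leq\eps$. Let $u$ be the convolution of $V$ with a mollifier supported in the $\eps$-ball. Then $|c+Yu|\leq\kappa+C\eps$ on $K$. Now restrict $u$ to $M$ and let $\eps\to0$.
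\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:paths}]
For $\nu=e^u\mu$, equations \eqref{eq:change} and \eqref{eq:GG} give
$$
J_\mu(\alpha)-\int_\alpha w\leq\ell(\alpha)\max_K|v_\nu-w|+2\max_K|u| .
$$
Hence the upper limit on the right hand side is at most the infimum. Conversely, apply Lemma \ref{lemma:dual} to the system \eqref{eq:control}, with $c=v_\mu-w$ viewed as a map to $\R^n$. Here $Yu=-X_u$, so $c+Yu=v_\nu-w$. Thus for every $T$ the supremum is at least $T$ times the infimum.
\end{proof}

\section{Cotangent Loops and the Modular Flow}
\label{sec:loops}

\subsection{The converse to the holonomy formula}
Set
$$
\Lambda(P)=\sup\Big\{\frac{\log|\det h(\alpha)|}{\ell(\alpha)}\ :\
\alpha\text{ is a cotangent loop},\ \ell(\alpha)>0\Big\}.
$$
Reversing a loop changes the sign of the ratio. Hence $\Lambda(P)\geq0$, and $\Lambda(P)=0$ means that $|\det h|=1$ on all loops. By \eqref{eq:GG}, $\Lambda(P)\leq\|\modd(P)\|$.

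\begin{Definition}
A symplectic leaf is \emph{neutral} if it is not embedded and carries a cotangent path $\alpha\colon[0,\infty)\to T^*P$, with $|\alpha|\leq1$ and relatively compact projection, such that the limit
$$
\lim_{t\to\infty}\frac1t\log\big|h(\alpha|_{[0,t]})\xi\big|
$$
is zero for one non-zero vector $\xi\in N_{\gamma(0)}$ and positive for another.
\end{Definition}

\begin{Theorem}
\label{thm:main}
If $P$ has no neutral leaves, then $\|\modd(P)\|=\Lambda(P)$.
\end{Theorem}

The proof occupies Section \ref{sec:proof}.

\begin{Corollary}
\label{cor:cases}
In each of the following cases $P$ has no neutral leaves, and so $\|\modd(P)\|=\Lambda(P)$:
\begin{enumerate}
\item $\dim P\leq3$;
\item every leaf is embedded or has codimension one;
\item $\pi$ is the real part of a holomorphic Poisson structure on a manifold of complex dimension at most three.
\end{enumerate}
\end{Corollary}

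\begin{proof}
A neutral leaf is not a point, and its codimension is at least two. This settles (1) and (2). In case (3), a leaf of positive dimension has complex codimension at most one. Locally the Hamiltonians $f_t$ can be chosen to be real parts of holomorphic functions, so the holonomy is complex linear. Therefore all non-zero normal vectors grow at the same rate.
\end{proof}

\begin{Corollary}
If all leaves are closed embedded submanifolds, then $P$ is almost unimodular.
\end{Corollary}

\begin{proof}
Otherwise some loop, based at a point $x$ of a leaf $F$, has $|\det h(\alpha)|<1$. Let $\phi$ be a Hamiltonian diffeomorphism which fixes $x$ and induces $h(\alpha)$. The stable space of $d\phi_x$ is not contained in $T_xF$. Hence the local stable manifold of $x$ contains a point $y\notin F$. Since $\phi^j(y)\to x$, the leaf of $y$ is not closed.
\end{proof}

Let $\Phi_t$ be the local flow of $v_\mu$. We say that the modular flow is \emph{approximately inner} if, for some $\mu$, there are compactly supported Hamiltonian isotopies $\phi^j_t$ with $\phi^j_t(x)\to\Phi_t(x)$ uniformly on compact subsets of the domain of $\Phi$. The Hamiltonians may depend on time, and no bounds are imposed on them.

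\begin{Theorem}
\label{thm:equiv}
Consider the following conditions:
\begin{enumerate}
\item[(i)] $P$ is almost unimodular;
\item[(ii)] the modular flow is approximately inner;
\item[(iii)] $|\det h(\alpha)|=1$ for every cotangent loop $\alpha$.
\end{enumerate}
On every Poisson manifold, {\rm(i)}$\Rightarrow${\rm(ii)}$\Rightarrow${\rm(iii)}. If $P$ has no neutral leaves, for instance if $\dim P\leq3$, the three conditions are equivalent.
\end{Theorem}

We will use Gromov's theorem, \cite{Gr}, that a closed embedded exact Lagrangian submanifold of $T^*\T^k$ meets the zero section. Its use in controlling flux under $C^0$-limits follows \cite{Si,LMP}.

\begin{proof}
The last assertion follows from the two implications and Theorem \ref{thm:main}. If (i) holds, there are compactly supported functions $u_j$ with $X_{u_j}\to v_\mu$ locally uniformly. Since $v_\mu$ is locally Lipschitz, their flows converge to $\Phi$ by Gronwall's inequality. This gives (ii). Now assume (ii).

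\emph{Step 1.} By the splitting theorem, \cite{We1}, each point of a leaf $F$ has a neighborhood $U=S\times N$ such that the plaque $S\times\{0\}$ is open in $F$ and all Hamiltonian vector fields are tangent to it. A Hamiltonian trajectory which starts on the plaque stays there until it leaves $U$. Take a compact subset of the plaque and $\tau>0$ so small that its images under $\Phi_t$, $0\leq t\leq\tau$, lie in $U$. For large $j$, its images under $\phi^j_t$ lie in $U$, and hence in the plaque.

It follows that $v_\mu$ is tangent to $F$. Moreover, for each compact $L\subset F$ there is $\tau>0$ such that $\phi_t^j\to\Phi_t$ uniformly on $[0,\tau]\times L$ as maps to $F$. Since $v_\mu$ is Poisson, $v_\mu|_F=\pi_F^{\#}\beta$ for a closed one-form $\beta$ on $F$. Then $\int_\alpha v_\mu=-\int_\gamma\beta$, and by \eqref{eq:GG} it remains to show that $\beta$ is exact.

\emph{Step 2.} Let $\dim F=2k>0$. The group $H_1(F)$ is generated by embedded circles. Such a circle has a neighborhood symplectomorphic to a neighborhood of $S^1\times\{0\}$ in $T^*S^1\times\C^{k-1}$. Hence it lies on an embedded Lagrangian torus $L\subset F$, and it suffices to prove that $[\beta|_L]=0$.

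Identify a neighborhood of $L$ with a neighborhood of the zero section in $T^*\T^k=\T^k\times\R^k$, with Liouville form $p\,dq$. The Lagrangian embeddings $\theta^j_t=\Phi_{-t}\circ\phi^j_t|_L$, $0\leq t\leq\tau$, are defined for large $j$ and converge uniformly to the inclusion. The velocity of this isotopy is $-v_\mu$ plus a Hamiltonian vector field. By Cartan's formula,
$$
[(\theta^j_\tau)^*(p\,dq)]=\pm\tau[\beta|_L]=:c\in H^1(\T^k;\R)=\R^k .
$$
Translating $\theta_\tau^j(L)$ by $-c$ along the fibers gives an exact Lagrangian torus, which must meet the zero section. Therefore $|c|\leq\max_L|p\circ\theta^j_\tau|$. Letting $j\to\infty$, we get $c=0$.
\end{proof}

\subsection{Sharpness}
\label{subsec:sharp}
Let $Y$ and $R$ be commuting vector fields with $\divv_\mu R=0$. Then $\pi=Y\wedge R$ is Poisson, and
\begin{equation}
\label{eq:wedge}
X_f=(Yf)R-(Rf)Y,\qquad v_\mu=-(\divv_\mu Y)R .
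\end{equation}
In the examples, $\T=\R/2\pi\Z$ and $\mu$ is the standard density.

\begin{Example}
\label{exam:four}
\emph{Every manifold of dimension $d\geq4$ has a Poisson structure satisfying {\rm(iii)} but not {\rm(ii)}.} On $\T^3\times\R^{d-3}$, with coordinates $(x_1,x_2,z;y)$, let
$$
Y=\p_{x_1}+\sqrt2\,\p_{x_2}+y_1\p_{y_1},\qquad \pi=\chi(y)\,Y\wedge\p_z .
$$
Here $\chi$ is smooth, positive on the open unit ball, zero outside it, and equal to one near the origin. Since $\T^3\times\R^{d-3}$ embeds in $\R^d$, extension by zero transplants $\pi$ to any $d$-manifold.

The field $v_\mu=-(\chi+Y\chi)\p_z$ vanishes at the point leaves. Any other leaf is the product of the $z$-circle with an arc of an orbit of $Y$. As $Y$ has no closed orbits, the time $s$ along this arc is a function on the leaf. Along a cotangent path in the leaf, $\alpha(v_\mu)=(s+\log\chi)'$. This proves (iii).

On the torus $\{y=0\}$, all Hamiltonian and modular flows preserve Lebesgue measure, and $dz(X_f)=Yf$ has mean zero. So the mean displacement in the lifted coordinate $z$ is zero for every Hamiltonian isotopy, and is $-t$ for every modular flow. The mean displacement is continuous under uniform convergence of isotopies. Hence (ii) fails.
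\end{Example}

\begin{Example}
\label{exam:holder}
\emph{The uniform norm cannot be replaced by a H\"older norm.} On $\T^3$, let $\pi=Y\wedge\p_z$, where
$$
Y=\sin x\cos y\,\p_x-(\cos x+\sin x)\sin y\,\p_y .
$$
Then $v_\mu=\sin x\cos y\,\p_z=\pi^{\#}dx$. The torus $\{x=0\}$ is a union of leaves, so $dx$ is exact on every leaf. Thus (iii) holds, and $P$ is almost unimodular by Theorem \ref{thm:equiv}.

On the circle $y=z=0$, the $z$-component of $v_\mu-X_u$ is $e(x)=(1-\p_xu)\sin x$. It vanishes where $\sin x$ does. For $0<\theta\leq1$ we therefore have
$$
2\pi=\int_0^{2\pi}\frac{e(x)}{\sin x}\,dx
\leq C\,\|e\|_{C^\theta}\int_0^{2\pi}|\sin x|^{\theta-1}dx .
$$
The last integral is finite. Hence the modular vector fields are bounded away from zero in $C^\theta$.
\end{Example}

\begin{Example}
\label{exam:six}
\emph{In general {\rm(ii)} does not imply {\rm(i)}.} Let $P=\T^3\times\C\times\R$, with coordinates $(x,\zeta,w)$. Let $Z$ be a constant vector field on $\T^3$ with dense orbits, and let $g(x)=\sum(1-\cos x_i)$. Denote by $E$ and $R$ the Euler field and the rotation field on $\C$. Set
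$$
Y=gZ+\tfrac14(Zg)E+gw\,\p_w,\qquad\pi=Y\wedge R .
$$
Then $v_\mu=-cR$, where $c=\frac32Zg+g$.

Let $K_j=\{1/j\leq|\zeta|\leq j,\ |w|\leq j\}$. Away from $x=0$, the function $|\zeta|^4/g$ is a first integral of $Y$. Along a complete orbit in $K_j$ with $x\neq0$, the function $g$ would thus be bounded away from zero. This is impossible, because the orbits of $Z$ are dense. So every $Y$-invariant measure on $K_j$ is supported in $\{x=0\}$, where $c=0$. Consequently, the integrals of $c$ over orbit segments in $K_j$ of duration at most $T$ are uniformly $o(T)$.

Lemma \ref{lemma:dual} now gives $u_j$ with $|c+Yu_j|\leq j^{-2}$ on $K_j$. Averaging and cutting off, we may take $u_j$ rotation invariant and compactly supported. Then $X_{u_j}=(Yu_j)R$. The flows of $X_{u_j}$ and $v_\mu$ only rotate $\zeta$. They differ by at most $|t|/j$ on $K_j$, and by at most $2/j$ where $|\zeta|\leq1/j$. This proves (ii).

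On the other hand, $Y$ is tangent, over $x\neq0$, to the compact graph $\Sigma=\{\zeta=g^{1/4},\ w=0\}$. For any smooth $u$ we have on $\Sigma$
$$
(c+Yu)/g=1+Z\big(\tfrac32\log g+u|_\Sigma\big),\qquad
|c+Yu|\,g^{1/4}\leq|v_\mu-X_u| .
$$
The function in parentheses belongs to $W^{1,1}(\T^3)$. Integration over $\T^3$ gives
$$
(2\pi)^3\leq\max_\Sigma|v_\mu-X_u|\int_{\T^3}g^{-5/4}\,dx .
$$
The last integral is finite, so (i) fails.
\end{Example}

\section{Morita Equivalence of Symplectic Foliations}
\label{sec:morita}

Let $P_1\stackrel{\rho_1}{\leftarrow}W\stackrel{\rho_2}{\to}P_2$ be surjective submersions with connected fibers onto Poisson manifolds. Consider the vector bundles
$$
E_i=\{(Y,\alpha)\in TW\oplus\rho_i^*T^*P_i\ :\ d\rho_i(Y)=\pi_i^{\#}\alpha\}
$$
and their projections $A_i\colon E_i\to TW$. The sections of $E_i$ project onto the pull-back of the symplectic foliation of $P_i$, viewed as a module of vector fields. The diagram is a \emph{Hausdorff Morita equivalence} of the foliations, \cite{GZ}, if
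$$
A_1(\Gamma(E_1))=A_2(\Gamma(E_2)).
$$
Every Morita equivalence of Poisson manifolds has this property. Here, however, $W$ need not be symplectic and the Lie algebroids $E_i$ need not be isomorphic.

Call $(Y,\alpha_1,\alpha_2)$ a \emph{matched triple} if $(Y,\alpha_i)\in\Gamma(E_i)$ for $i=1,2$. A modular vector field $v_i=v_{\mu_i}$ pulls back to the cocycle $(Y,\alpha)\mapsto\alpha(v_i)$ on $E_i$, and the coboundaries are the maps $(Y,\alpha)\mapsto Yu$. The first assertion below thus says that the two modular classes agree modulo uniform limits.

\begin{Theorem}
\label{thm:morita}
Let $W$ be a Hausdorff Morita equivalence between the symplectic foliations of arbitrary Poisson manifolds $P_1$ and $P_2$.
\begin{enumerate}
\item For any finite family of matched triples there are $u_j\in C^\infty(W)$ such that, for each triple of the family, $Yu_j\to\alpha_2(v_2)-\alpha_1(v_1)$ locally uniformly.
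\item $P_1$ is almost unimodular if and only if $P_2$ is.
\end{enumerate}
\end{Theorem}

\begin{proof}
Using local frames and a partition of unity, choose bundle maps $\Theta\colon E_1\to E_2$ and $\Theta'\colon E_2\to E_1$ with $A_1=A_2\Theta$ and $A_2=A_1\Theta'$. Let $D_w\subset T_wW$ be the common image of the $A_i$. Then $d\rho_i$ identifies $T_wW/D_w$ with $N_{\rho_i(w)}$.

\emph{Step 1.} Let $(Y^l,\alpha^l_1,\alpha^l_2)$ be finitely many matched triples, and let $\gamma$ be an integral curve of $Y_t=\sum a_l(t)Y^l$, with $a$ bounded. Then $\alpha_i(t)=\sum a_l(t)\alpha_i^l(\gamma(t))$ is a cotangent path in $P_i$. We claim that $h(\alpha_1)$ and $h(\alpha_2)$ both coincide with the map induced on $TW/D$ by the linearized flow of $Y_t$.

The claim is local in time. Locally, $E_i$ has a frame of sections $(\tilde X,df)$, where $f$ is a function on $P_i$, possibly zero, and $\tilde X$ projects to $X_f$. Expand $\sum a_l(t)(Y^l,\alpha_i^l)$ in this frame and freeze the coefficients at $\gamma(t)$. The resulting vector field $Y'_t$ projects to a Hamiltonian vector field defining $h(\alpha_i)$. The difference $Y_t-Y_t'$ vanishes at $\gamma(t)$, and its linearization there takes values in $D_{\gamma(t)}$. Hence the two linearized flows induce the same map on $TW/D$. This proves the claim.

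\emph{Step 2.} Let $K\subset W$ be compact. We compare the two densities on $T_wW/D_w$, writing $\asymp$ for equality up to factors bounded above and below on $K$. Let $\delta_i(w)$ be the product of the non-zero singular values of $A_i$ at $w$. This is the norm of $\bigwedge^rA_i$, where $r=\dim D_w$. The relations $A_1=A_2\Theta$ and $A_2=A_1\Theta'$ give $\delta_1\asymp\delta_2$.

In local coordinates $A_i=\id\oplus\pi_i^{\#}$, so $\delta_i$ is comparable to the corresponding product for $\pi_i^{\#}$. Thus the Liouville density of the leaf is $\asymp\delta_i^{-1/2}$ times the Riemannian one. The density induced by $\mu_i$ on $T_wW/D_w$ is therefore $\asymp\delta_i^{1/2}$ times the Riemannian one. Together with Step 1, this shows that
\begin{equation}
\label{eq:bounded}
|J_{\mu_1}(\alpha_1)-J_{\mu_2}(\alpha_2)|\leq C_K
\end{equation}
whenever $\gamma$ lies in $K$. To obtain (1), apply Lemma \ref{lemma:dual} with $c_l=\alpha_1^l(v_1)-\alpha_2^l(v_2)$, use \eqref{eq:GG} and \eqref{eq:bounded}, and let $T\to\infty$.

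\emph{Step 3.} Assume that $P_2$ is almost unimodular, and let $K_1\subset P_1$ be compact. Cover $K_1$ by finitely many relatively compact open sets, with a section of $\rho_1$ defined near the closure of each. The fibers are connected, and a path in a fiber can be moved to nearby fibers. By compactness, the values of any two of these sections at a common point of the closures are joined in their fiber by a path of bounded length, inside a fixed compact set.

A cotangent path $\alpha_1$ above $K_1$ with $\ell(\alpha_1)\leq T$ splits into $O(1+T)$ pieces, each lying above one set of the cover. Lift the pieces by the sections, and join the lifts by paths in the fibers with zero covector. We get a path in $E_1$ of length $O(1+T)$ above a fixed compact set $K\subset W$. Expand it in finitely many sections spanning $E_1$ over $K$, and complete these to matched triples by means of $\Theta$. The resulting path $\alpha_2$ lies above $\rho_2(K)$ and has length $O(1+T)$. By \eqref{eq:bounded} and Corollary \ref{cor:subexp}, $J_{\mu_1}(\alpha_1)=o(T)$ uniformly. The same corollary shows that $P_1$ is almost unimodular.
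\end{proof}

\begin{Example}
\emph{Uniform limits cannot be replaced by $C^\infty$-limits in Theorem \ref{thm:morita}, even for $W=P_1=P_2$.} Take $\T^2\times\R^4$, with coordinates $(x,s;z,p,q,w)$. Let $\lambda(x)$ be a smooth function on $\T$, equal to $0$ near $x=0$ and to $1$ near $x=\pi$. On the interval $0<x<\pi$, set $g=e^{-1/\sin x}$ and $\varphi=\lambda'\sin^2x$. Extend both by zero. For $k=0,1$, let
\begin{align*}
Z_k&=\p_s+\sin^2x\,\p_x+(\cos x+k\varphi)\,p\,\p_p-(\cos x+\sin2x)\,w\,\p_w,\\
\pi_k&=Z_k\wedge\p_z+e^{k\lambda}g\,\p_p\wedge\p_q .
\end{align*}
Since $g'\sin^2x=g\cos x$, the field $Z_k$ preserves the second summand of $\pi_k$. Hence $\pi_k$ is Poisson. Its foliation is generated by $\p_z$, $Z_k$, $g\p_p$ and $g\p_q$. It does not depend on $k$, because $\varphi$ is a smooth multiple of $g$.

The modular vector field of $\pi_k$ is $-k\varphi\,\p_z$, so $\pi_0$ is unimodular. An arbitrary modular vector field of $\pi_1$ has $z$-component $-\varphi-Z_1u$. Restricting to $z=p=q=w=0$ and averaging over $s$, we get $e(x)=-\varphi-\bar u'\sin^2x$. This function vanishes to second order at the zeros of $\sin x$, and $\int_\T e/\sin^2x\,dx=-1$. Therefore $\|e\|_{C^2}$ is bounded away from zero.
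\end{Example}

\section{The proof of Theorem \ref{thm:main}}
\label{sec:proof}

The paths given by Lemma \ref{lemma:dual} produce an ergodic measure on a space of cotangent paths. A typical path for this measure returns close to its initial point, and we want to close it up. Errors tangent to the leaf can be removed by changing the Hamiltonian. The cost of doing so blows up near smaller leaves, but only subexponentially along a typical path. Errors normal to the leaf are removed by hyperbolicity.

\subsection{Constructions}
Fix a compact set $K$ with $\|\modd(P)\|_K>0$. We must show that $\Lambda(P)\geq\|\modd(P)\|_K$. Multiply the Hamiltonians $\langle a,\cdot\rangle$ by a compactly supported function equal to one near $K$, and keep the notation $X_a$.

Let $\Omega$ be the set of trajectories $\omega=(\gamma,a)$ of \eqref{eq:control} which are defined on $\R$ and stay in $K$. It is a compact metrizable space under locally uniform convergence of $\gamma$ and weak-$*$ convergence of $a$. The time-one shift $\sigma$ is a homeomorphism of $\Omega$. The functions
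$$
x(\omega)=\gamma(0),\qquad c(\omega)=\int_0^1\langle a,v_\mu(\gamma)\rangle\,dt
$$
are continuous.

Extend the trajectories of Lemma \ref{lemma:dual} by the zero control. For each $k$ we obtain $\omega_k\in\Omega$ with $\sum_{j=0}^{k-1}c(\sigma^j\omega_k)\geq k\|\modd(P)\|_K$. Take a weak limit of the uniform measures on these orbit segments, and then a suitable ergodic component. This gives an ergodic $\sigma$-invariant probability measure $m$ with
$$
\kappa:=\int c\,dm\geq\|\modd(P)\|_K>0 .
$$

Let $\phi_\omega$ be the time-one map of $X_{a(t)}$. It is a Poisson diffeomorphism sending $x(\omega)$ to $x(\sigma\omega)$, and the maps $\phi_\omega^{\pm1}$ are uniformly bounded in $C^2$. The dimension of the leaf through $x(\omega)$ is constant almost everywhere. Identify $N_x$ with the orthogonal complement of $T_xF$ in $T_xP$. The holonomy maps
$$
H_\omega\colon N_{x(\omega)}\to N_{x(\sigma\omega)}
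$$
induced by $d\phi_\omega$ form a measurable cocycle, bounded together with its inverse. Oseledets' theorem therefore applies.

\begin{Lemma}
\label{lemma:sum}
The sum of the Lyapunov exponents of $H$, counted with multiplicity, is $\kappa$.
\end{Lemma}

\begin{Lemma}
\label{lemma:closing}
If no Lyapunov exponent of $H$ is zero, then $\Lambda(P)\geq\kappa$.
\end{Lemma}

We use Poincar\'e recurrence in the following form. If $\Psi$ is a measurable map from $\Omega$ to a separable metric space, then for almost every $\omega$ we have $\Psi(\sigma^k\omega)\to\Psi(\omega)$ along some sequence $k\to\infty$.

Let us derive the theorem from the lemmas. Choose $\omega$ at which the theorems of Birkhoff and Oseledets hold and $x$ is recurrent. Let $F$ be the leaf through $x(\omega)$.

If $F$ is embedded, then $x(\sigma^k\omega)\to x(\omega)$ in the topology of $F$ along a sequence of $k$. So $\omega|_{[0,k]}$ can be closed by a short cotangent path. The resulting loop has length at most $k+o(1)$, and the integral of $v_\mu$ over it is $\kappa k+o(k)$. Hence $\Lambda(P)\geq\kappa$.

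Suppose that $F$ is not embedded. By Lemma \ref{lemma:sum}, some exponent is positive. Since $F$ is not neutral, no exponent is zero, and Lemma \ref{lemma:closing} gives $\Lambda(P)\geq\kappa$. It remains to prove the lemmas.

\subsection{Proofs of the lemmas}

\begin{proof}[Proof of Lemma \ref{lemma:sum}]
Write the density induced by $\mu$ on $N_{x(\omega)}$ as $e^{\eta(\omega)}$ times the Euclidean one. The function $\eta$ is finite and measurable. By \eqref{eq:GG}, the Euclidean determinant satisfies
$$
\log|\det(H_{\sigma^{k-1}\omega}\cdots H_\omega)|
=\sum_{j=0}^{k-1}c(\sigma^j\omega)+\eta(\omega)-\eta(\sigma^k\omega).
$$
Divide by $k$, and let $k\to\infty$ along a sequence on which $\eta(\sigma^k\omega)$ is bounded.
\end{proof}

A positive measurable function $f$ on $\Omega$ is \emph{tempered} if $\log f(\sigma^j\omega)=o(|j|)$ as $j\to\pm\infty$, almost everywhere. By Birkhoff's theorem and recurrence, this holds whenever $\log f\circ\sigma-\log f$ is bounded. If $f$ is tempered and $\eps>0$, then $\delta(\omega)=\inf_je^{\eps|j|}f(\sigma^j\omega)$ satisfies, almost everywhere,
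\begin{equation}
\label{eq:slow}
0<\delta\leq f,\qquad e^{-\eps}\leq\delta(\sigma\omega)/\delta(\omega)\leq e^\eps .
\end{equation}

\begin{proof}[Proof of Lemma \ref{lemma:closing}]
Below, $C$ denotes constants independent of $\omega$, $\eps$ and $k$.

\emph{Step 1. Tangent directions.} For $x\in K$, the map $B_x\colon b\mapsto X_b(x)$ sends $\R^n$ onto $T_xF$. It has the same non-zero singular values as $\pi_x^{\#}$. Let $B_x^+$ be its pseudo-inverse, so that $B_xB_x^+$ is the orthogonal projection of $\R^n$ onto $T_xF$. Since $\phi_\omega$ is Poisson,
$$
\pi^{\#}_{x(\sigma\omega)}=d\phi_\omega\circ\pi^{\#}_{x(\omega)}\circ d\phi_\omega^* .
$$
Thus each singular value changes by a bounded factor under $\sigma$. It follows that $f(\omega)=1+\|B^+_{x(\sigma\omega)}\|$ is tempered.

Let $r$ be the normal retraction onto $P$ of a tubular neighborhood in $\R^n$. Let $L_\omega$ be the differential of $\phi_\omega\circ r$ at $x(\omega)$, and let $\psi_b$ be the time-one map of $X_b$. For small $\xi\in\R^n$, define
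$$
b_\omega(\xi)=-B^+_{x(\sigma\omega)}L_\omega\xi,\qquad
G_\omega(\xi)=\psi_{b_\omega(\xi)}\big(\phi_\omega(r(x(\omega)+\xi))\big)-x(\sigma\omega).
$$
Then $G_\omega(0)=0$, and the differential of $G_\omega$ at the origin is
$$
D_\omega=\big(1-B_{x(\sigma\omega)}B^+_{x(\sigma\omega)}\big)L_\omega .
$$
This map equals $H_\omega$ on $N_{x(\omega)}$ and vanishes on the orthogonal complement $N_{x(\omega)}^\perp\subset\R^n$. For $|\xi|\leq1/(Cf(\omega))$, the uniform $C^2$-bounds give
\begin{equation}
\label{eq:quadratic}
|b_\omega(\xi)|\leq Cf(\omega)|\xi|,\qquad
|G_\omega(\xi)-D_\omega\xi|\leq Cf(\omega)^2|\xi|^2 .
\end{equation}

\emph{Step 2. Adapted norms.} Let $E^u_\omega$ be the sum of the Oseledets spaces of $H$ with positive exponents. Let $E^s_\omega$ be the sum of $N_{x(\omega)}^\perp$ and those with negative exponents. By hypothesis, $\R^n=E^s_\omega\oplus E_\omega^u$. The map $D_\omega$ sends $E_\omega^s$ into $E^s_{\sigma\omega}$, and $E^u_\omega$ isomorphically onto $E^u_{\sigma\omega}$.

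We apply the Oseledets--Pesin reduction theorem, \cite[Supplement]{KH}, to $H$, and use a multiple of the Euclidean norm on $N^\perp_{x(\omega)}$. This yields $\theta_0<1$, a tempered function $A$, and a measurable family of norms with
$$
|\xi|\leq|\xi|_\omega=\max(|\xi^s|_\omega,|\xi^u|_\omega)\leq A(\omega)|\xi| ,
$$
for which $D_\omega|_{E^s}$ and $(D_\omega|_{E^u})^{-1}$ have norm at most $\theta_0$.

Fix $\theta\in(\theta_0,1)$. Let $\eps>0$ be so small that $\theta_0e^\eps<\theta$, $e^\eps\leq2$ and $\theta+3\eps\leq1$. Apply \eqref{eq:slow} to the tempered function $\eps/(Cf(\omega)^2A(\sigma\omega))$ to obtain $\delta$, and put $\|\xi\|_\omega=|\xi|_\omega/\delta(\omega)$. In the new norms, the two linear maps above have norm at most $\theta_0e^\eps$. By \eqref{eq:quadratic}, $G_\omega$ is defined on the ball $\|\xi\|_\omega\leq1$, and there
\begin{equation}
\label{eq:small}
|\xi|\leq\eps,\qquad|b_\omega(\xi)|\leq\eps,\qquad
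\|G_\omega(\xi)-D_\omega\xi\|_{\sigma\omega}\leq2\eps .
\end{equation}

\emph{Step 3. Closing.} Fix a typical $\omega=(\gamma,a)$, and use the index $j$ for objects attached to $\sigma^j\omega$. Let $\Pi^s_j$ and $\Pi^u_j$ be the projections of the splitting. By recurrence, along some sequence $k\to\infty$ we have
$$
x_k\to x_0,\qquad\Pi^s_k\to\Pi^s_0,\qquad\|\cdot\|_k\to\|\cdot\|_0 .
$$
The operator $I_k=\Pi^s_0\Pi^s_k+\Pi^u_0\Pi^u_k$ tends to the identity. For large $k$ it carries the splitting at index $k$ to the splitting at index $0$.

Replace $G_{k-1}$ by $G_{k-1}+x_k-x_0$ and $D_{k-1}$ by $I_kD_{k-1}$. Regard both as maps to the space with index $0$, so that indices now run over $\Z/k$. This changes the difference $G_{k-1}(\xi)-D_{k-1}\xi$ by $x_k-x_0+(1-I_k)D_{k-1}\xi$. The change tends to zero uniformly on the unit ball, because $|D_{k-1}\xi|\leq C\eps$ there. Hence, for large $k$ in our sequence and all $j\in\Z/k$:
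\begin{itemize}
\item $D_j|_{E^s}$ and $(D_j|_{E^u})^{-1}$ have norm at most $\theta$;
\item $R_j=G_j-D_j$ satisfies $\|R_j(\xi)\|_{j+1}\leq3\eps$ for $\|\xi\|_j\leq1$.
\end{itemize}

Define a continuous map $(\xi_j)\mapsto(\hat\xi_j)$ on the product of the $k$ unit balls by
$$
\hat\xi^s_{j+1}=D_j\xi_j^s+R_j(\xi_j)^s,\qquad
\hat\xi^u_j=(D_j|_{E^u})^{-1}\big(\xi^u_{j+1}-R_j(\xi_j)^u\big).
$$
These components have norms at most $\theta+3\eps$ and $\theta(1+3\eps)$. So the product is mapped into itself, and Brouwer's theorem gives a fixed point. It satisfies $\xi_{j+1}=G_j(\xi_j)$ for all $j\in\Z/k$.

\emph{Step 4. The loop.} Put $y_j=x_j+\xi_j$ and $b_j=b_{\sigma^j\omega}(\xi_j)$ for $0\leq j<k$, and let $y_k=y_0$. Then $y_{j+1}=\psi_{b_j}(\phi_j(r(y_j)))$. In particular, all $y_j$ lie in $P$, so $r(y_j)=y_j$.

Starting at $y_j$, follow the control $a|_{[j,j+1]}$, and then the constant control $b_j$ for unit time. These pieces join into a closed curve. By \eqref{eq:small} and Gronwall's inequality, the first piece stays $C\eps$-close to $\gamma|_{[j,j+1]}$ and the second stays $C\eps$-close to $x_{j+1}$. For small $\eps$ the curve therefore lies where the cut-off function equals one. We obtain a cotangent loop $\alpha$ with
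$$
\ell(\alpha)\leq(1+\eps)k,\qquad
\int_\alpha v_\mu\geq\sum_{j=0}^{k-1}c(\sigma^j\omega)-C\eps k .
$$
Birkhoff's theorem and \eqref{eq:GG} give $\Lambda(P)\geq(\kappa-C\eps)/(1+\eps)$. Now let $\eps\to0$.
\end{proof}

Theorem \ref{thm:main} is proved.

\end{document}
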